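# Exact shot noise of $e/3$ Laughlin quasiparticles at a smooth saddle-point constriction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The shot noise of a Laughlin liquid crossing a smooth saddle potential is calculated for arbitrary backscattering and bias. The liquid is described by its Calogero (matrix-model) Hamiltonian, whose many-body scattering matrix is found exactly. At zero temperature the Bethe equations of the biased liquid are solved in closed form. At filling factor $1/3$ the backscattered current is $I_B=(e/3h)\int r\,dE$ and the noise is $S_I=2(e/3)(e/3h)\int r(1-r)(1+2r)\,dE$, where $r(E)$ solves an explicit cubic equation. The $e/3$ Schottky law and the exact solution for a point impurity are recovered as limits. When the bias equals the curvature energy of the saddle, the first correction to the Schottky law is six times the point-impurity value.

---

What noise do fractional charges make in a constriction that is neither weak nor pointlike? Saminayadar, Glattli, Jin and Etienne [1], and independently de-Picciotto *et al.* [2], measured the Laughlin charge $e^*=e/3$ through the Schottky law $S_I=2e^*I_B$. Here $I_B=(e^2/3h)V-I$ is the backscattered current. This law [3] requires a small reflection $R=3hI_B/e^2V$. Reference [1] reached $R=35\%$ in a gate-defined saddle potential and applied the free-fermion factor $1-R$, while noting that this step is unjustified. In this Letter we solve a many-body model of the Laughlin liquid in a saddle potential. We obtain the zero-temperature current, noise and higher cumulants for every reflection and every bias.

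The known exact solutions concern a *point impurity* between ideal chiral Luttinger liquids. Fendley, Ludwig and Saleur found its current and noise [4], and Saleur and Weiss its counting statistics [5]. These results were extended to finite temperature [6] and, for the current, to rational couplings [7]. The factor $1-R$ was examined in Ref. [8]. Recent work treats the scaling dimension [9], fluctuation relations and edge heating [10]. The point-impurity solution holds only in the scaling limit, where the shape of the constriction drops out [5]. A saddle has an energy scale of its own, $\hbar\omega=\hbar\omega_x\omega_y/\omega_c$. Confinement energies $\hbar\omega_{x,y}=1$ meV and a cyclotron energy of 10 meV give $\hbar\omega=100\ \mu$eV, within the bias range of Ref. [1]. The saddle has been solved for free electrons [11] and for two anyons [12], but to our knowledge not for a biased Laughlin liquid.

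We take the filling factor $\nu=1/m$, with $m\ge3$ odd, and write $s=m-1$. In the lowest Landau level the two coordinates of an electron are conjugate variables $x,p$. In the matrix description of the Laughlin liquid, a quadratic potential becomes a Calogero Hamiltonian [13]. For a saddle of height $U_0$,

$$
H=NU_0+\hbar\omega\Big[\frac12\sum_j(p_j^2-x_j^2)+\sum_{i<j}\frac{m(m-1)}{(x_i-x_j)^2}\Big],\tag{1}
$$

with wave functions vanishing as $(x_i-x_j)^m$. Reservoirs at $x\to\mp\infty$ have chemical potentials $\mu_{L,R}=\mu\pm eV/2$, with $V>0$. The model leaves out disorder, edge reconstruction and excitations across the bulk gap. Its scattering problem is solved below for every $N$. As in Refs. [4–7], the reservoirs are treated by the thermodynamic Bethe ansatz, which assumes that the Bethe states are complete and can be counted by densities.

The result is the following. Let $r(E)$ be the unique root in $(0,1]$ of

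$$
\frac{(1-r)(1+sr)^s}{(mr)^m}=w(E)\equiv\left|\frac{(E-\mu_L)(E-\mu_R)}{(\hbar\omega)^2}\right|^{s}e^{2\pi(E-U)/\hbar\omega},\tag{2}
$$

where $U$ is $U_0$ plus a constant independent of $\mu_L$ and $\mu_R$. *At temperature $\Theta=0$, for every $V$ and $U$,*

$$
I_B=\frac{\nu e}{h}\int_{\mu_R}^{\mu_L}r\,dE,\tag{3}
$$

$$
S_I=2e^*\,\frac{\nu e}{h}\int_{\mu_R}^{\mu_L}r(1-r)(1+sr)\,dE,\qquad e^*=\nu e .\tag{4}
$$

The cumulants of the transmitted charge per unit time follow from $I=\nu e^2V/h-I_B$:

$$
C_n=\Big(-\frac{e\hbar\omega}{2\pi}\,\partial_U\Big)^{n-1}I,\qquad S_I=2C_2 .\tag{5}
$$

Once $\omega$ and $U$ are fixed by the dc characteristic, the noise has no free parameter. Equation (5) is the saddle analogue of the relations in Refs. [4,5]. The function $\nu(1-r)$ is Wu's exclusion-statistics distribution at fugacity $w$. That distribution has been used as an input in noise models [14], whereas here it comes out of the solution.

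We first find the scattering matrix, setting $\hbar=\omega=e=k_B=1$ and $U_0=0$. Let the coupling in Eq. (1) take the values $k=1,\dots,m$. Write the wave function as $\Delta^kf$, with $\Delta=\prod_{i<j}(x_i-x_j)$ and $f$ symmetric. On $f$ the Hamiltonian is $\frac12\sum_j(p_j^2-x_j^2)$, where now $p_j=-i\nabla_j$ and

$$
\nabla_j=\partial_j+k\sum_{i\ne j}\frac{1-P_{ij}}{x_j-x_i}
$$

is the Dunkl operator [15]; $P_{ij}$ exchanges two coordinates. The Heisenberg equations are $\dot x_j=p_j$ and $\dot p_j=x_j$. Hence $x_j(t)=(u_je^{-t}+v_je^{t})/\sqrt2$, with $u_j=(x_j-p_j)/\sqrt2$ and $v_j=(x_j+p_j)/\sqrt2$. The signs of the $u_j$ give the leads of origin, and those of the $v_j$ the exit leads.

The operator $H_k^c=\frac12\sum_j(p_j^2+x_j^2)$ rotates $(x_j,p_j)$. As for free fermions [16], scattering is therefore the quarter turn $\mathcal F_k=e^{-i\pi H_k^c/2}$ from the $u$ to the $v$ representation. Up to a phase this is the Dunkl transform [15]. It is unitary, preserves Schwartz functions, commutes with permutations, and sends $x_j\to i\nabla_j$ and $\nabla_j\to ix_j$. For symmetric $f$ we have $H_k^c\Delta f=\Delta H^c_{k+1}f$, so $\mathcal F_k\Delta f=\Delta\mathcal F_{k+1}f$.

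We use the commuting Cherednik operators $Y_j$ and the shift operator $G_k$:

$$
\begin{gathered}
Y_j=\tfrac12(x_j\nabla_j+\nabla_jx_j)+\tfrac k2\sum_{i\ne j}\operatorname{sgn}(i-j)P_{ij},\\
G_k=\Delta^{-1}\prod_{i<j}(Y_i-Y_j-k),\qquad \mathcal G=\Delta^mG_{m-1}\cdots G_1\Delta^{-1}.
\end{gathered}\tag{6}
$$

Two known properties are needed.

(i) $G_k$ maps symmetric functions to symmetric functions and acts on them as a permutation-invariant differential operator [17].

(ii) The differential operator $\mathcal G$ annihilates $(x_1^\kappa-x_2^\kappa)\prod_jx_j^{a_j}$ whenever $a_1=a_2$ and $\kappa=1,\dots,s$ [18].

Conjugation by $\mathcal F_k$ reverses the sign of only the first term of $Y_j$. It thus sends $Y_j\to-P_0Y_{N+1-j}P_0$, where $P_0$ reverses the order of the labels. The product in Eq. (6) is merely conjugated by $P_0$, which by (i) changes its action on symmetric functions by a sign at most. Therefore $\mathcal F_{k+1}G_k=\pm G_k\mathcal F_k$. By iteration, the scattering operator $\mathcal S=\Delta^m\mathcal F_m\Delta^{-m}$ obeys

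$$
\mathcal S\,\mathcal G=(\text{phase})\;\mathcal G\,\mathcal S_1,\tag{7}
$$

where $\mathcal S_1$ is the ordinary Fourier transform. This identity extends to tempered distributions by duality.

The Fourier transform takes the orbital $\theta(\sigma u)|u|^{-1/2-i\varepsilon}$, with lead label $\sigma=\pm$, to $\theta(\sigma'v)|v|^{-1/2+i\varepsilon}$ with amplitude $(2\pi)^{-1/2}\Gamma(\frac12-i\varepsilon)e^{-\pi\sigma\sigma'(\varepsilon+i/2)/2}$. The probability of changing leads is that of Ref. [11],

$$
T(\varepsilon)=\frac1{1+e^{-2\pi\varepsilon}} .\tag{8}
$$

Applying $\mathcal G$ to a Slater determinant of these orbitals gives a Bethe state of energy $\sum_j\varepsilon_j$. In the variables $y_j=\ln|u_j|$ these are the states of the two-component hyperbolic model of Sutherland and Römer [19]. For $y_1\gg\dots\gg y_N$, Eq. (6) gives $Y_j\to\partial_{y_j}+\frac12+k(N-j)$, so that

$$
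\mathcal G\to\prod_{i<j}\prod_{l=1}^{s}(\partial_{y_i}-\partial_{y_j}-l).\tag{9}
$$

This limit does not involve the labels, and each label stays attached to its rapidity $\varepsilon_j$. States that differ only in the labels of real rapidities are thus orthogonal and have equal norms.

There are also bound pairs [19], with rapidities $\varepsilon\pm i\kappa/2$ and $\kappa=1,\dots,s$. For them the factor $l=\kappa$ in Eq. (9) removes the growing exponential. Equation (7) still applies, by analytic continuation at generic real parts. Property (ii), used in each sign sector, shows that $\mathcal G$ annihilates the label states $|{++}\rangle$, $|{--}\rangle$ and $|{+-}\rangle+(-1)^\kappa|{-+}\rangle$. A pair therefore has a single state, with one electron in each lead, both before and after scattering. In Eq. (7) it contributes a factor independent of the other labels, which by unitarity is a phase. We conclude that *pairs transfer no charge, and each unpaired electron crosses the saddle independently with probability $T(\varepsilon_j)$.*

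Which rapidities do the reservoirs fill? Since $y_j$ is the arrival time at the saddle, a measurement of long duration $t_0$ corresponds to a box of length $t_0$ in $y$. Equation (9) gives the quantization conditions

$$
e^{i\varepsilon_jt_0}=\prod_{j'\ne j}\prod_{l=1}^s\frac{\varepsilon_j-\varepsilon_{j'}-il}{\varepsilon_j-\varepsilon_{j'}+il}.
$$

Let $a$ run over the unpaired electrons $L,R$, with $n_a=1$, and the pairs $\kappa=1,\dots,s$, with $n_a=2$. The densities $\rho_a$ of filled levels and $\bar\rho_a$ of empty levels, per unit time, obey

$$
\rho_a+\bar\rho_a+\sum_b\Phi_{ab}*\rho_b=\frac{n_a}{2\pi}.\tag{10}
$$

The kernel $\Phi_{ab}$ is $\sum_{l=1}^s l/[\pi(\varepsilon^2+l^2)]$, summed over the constituents of $a$ and $b$. Let $t$ be the Fourier variable, $\lambda=e^{-|t|}$ and $[n]=1+\lambda+\dots+\lambda^{n-1}$. With the index 0 standing for $L$ or $R$, the Fourier transforms are

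$$
\begin{gathered}
\Phi_{00}=[m]-1,\qquad \Phi_{0\kappa}=\lambda^{\kappa/2}\big([m]+[m-\kappa]-1\big),\\
\Phi_{s\kappa}=\big(\lambda^{(s+\kappa)/2}+\lambda^{(s-\kappa)/2}\big)[m]-\delta_{s\kappa}.
\end{gathered}\tag{11}
$$

To give the Fermi sea a bottom, we add the conserved term $\sum_j\varepsilon_j^2/2D$ to the reservoir energy and let $D\to\infty$.

We shall show that at $\Theta=0$ only the species $L$ and $s$ are present, each up to its own Fermi rapidity. Equation (10) is then a Wiener–Hopf system with two different end points. We write down its solution and verify it.

For the moment, regard $\mu_L$ and $\mu_R$ as parameters and put $U=0$ in $w$. Let $W_-(q)$, $W_0(q)$ and $W_+(q)$ be the integrals of $w(E)^q$ over $E<\mu_R$, $\mu_R<E<\mu_L$ and $E>\mu_L$, continued analytically in $q$. With $\hat f(q)=\int f(\varepsilon)e^{2\pi q\varepsilon}d\varepsilon$, the solution is

$$
\begin{gathered}
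\hat\rho_L=\frac{\nu B}{2\pi}W_0,\qquad \hat\rho_s=\frac{\nu B}{2\pi}W_-\qquad(\operatorname{Re}q>0),\\
\hat{\bar\rho}_L=\frac{\bar B}{2\pi}W_+,\qquad \hat{\bar\rho}_s=\frac{\bar B}{2\pi}\big[W_0+2\cos(\pi sq)W_+\big]\qquad(\operatorname{Re}q<0),\\
B=\frac{\Gamma(1+mq)}{\Gamma(1+q)\Gamma(1+sq)},\qquad \bar B=\frac{\Gamma(1-q)}{\Gamma(1-mq)\Gamma(1+sq)} .
\end{gathered}\tag{12}
$$

Three things must be checked: the densities are positive, filled and empty levels do not overlap, and Eq. (10) holds.

For real $q$ put $p=|q|$, $\alpha=sq+\frac12$ and $M=e^{2\pi q\mu}(V/2\pi p)^\alpha/(2\sqrt\pi)$. The integral representations of the modified Bessel functions, together with $\mathrm I_{-\alpha}=\mathrm I_\alpha+\frac2\pi\sin(\pi\alpha)\mathrm K_\alpha$ [20], give

$$
\begin{aligned}
(\hat\rho_L,\hat\rho_s)&=\nu M\,\frac{\Gamma(1+mp)}{\Gamma(1+p)}\,(\mathrm I_\alpha,\ \mathrm K_\alpha/\pi),&&q>0,\\
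(\hat{\bar\rho}_L,\hat{\bar\rho}_s)&=M\,\frac{\Gamma(1+p)}{\Gamma(1+mp)}\,(\mathrm K_\alpha/\pi,\ \mathrm I_{-\alpha}),&&q<0,
\end{aligned}\tag{13}
$$

where the Bessel functions have argument $\pi pV$.

For positivity we use Binet's formula [20], $\Gamma(1+p)=\sqrt{2\pi p}\,p^pe^{-p+\beta(p)}$. Here $\beta(p)=\int_0^\infty e^{-pt}b(t)\,dt/t$, and $b(t)=\frac12-\frac1t+\frac1{e^t-1}$ increases from 0 to $\frac12$. Up to positive constants and factors $e^{cp}$,

$$
\begin{aligned}
B&\propto p^{-1/2}e^{\beta(mp)-\beta(p)-\beta(sp)},\\
\hat{\bar\rho}_L&\propto p^{-1/2}e^{\beta(p)-\beta(mp)}\int_{-\infty}^{\infty}e^{\xi/2-p(\pi V\cosh\xi+s\xi)}d\xi,\\
\hat{\bar\rho}_s&\propto p^{-1/2}e^{\beta(p)-\beta(mp)-\beta(sp)}\int_{-1}^1(1-\xi^2)^{sp-1}e^{\pi pV\xi}d\xi .
\end{aligned}
$$

These two integrals, like $W_0$ and $W_-$, are Laplace transforms of positive measures on half-lines. For each prefactor, $-\partial_p\ln$ of the prefactor is the Laplace transform of, respectively,

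$$
\tfrac12+b(\tfrac tm)-b(t)-b(\tfrac ts),\qquad \tfrac12+b(t)-b(\tfrac tm),\qquad \tfrac12+b(t)-b(\tfrac tm)-b(\tfrac ts).
$$

The last two are positive because $b$ is increasing and below $\frac12$. The first equals $[m\varphi(t/m)-\varphi(t)-s\varphi(t/s)]/t$ with $\varphi(t)=t/(e^t-1)$, and is positive because $\varphi$ decreases. Each prefactor is thus completely monotone. By Bernstein's theorem, all four densities are positive measures on half-lines.

The end point of such a measure is the exponential growth rate of its Laplace transform. By Stirling's formula, the factors multiplying the Bessel functions in both lines of Eq. (13) behave as $e^{qc+o(p)}$, with the same $c=2\pi\mu+m\ln m+s\ln(V/2\pi)-s$. By Debye's formula [20], $\mathrm I=e^{p\eta+o(p)}$ and $\mathrm K=e^{-p\eta+o(p)}$, with $\eta=\sqrt{s^2+\pi^2V^2}-s\operatorname{arsinh}(s/\pi V)$. Hence $\rho_L$ ends exactly where $\bar\rho_L$ begins, at $\varepsilon_L=(c+\eta)/2\pi$. Likewise $\rho_s$ ends where $\bar\rho_s$ begins, at $\varepsilon_s=(c-\eta)/2\pi$.

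To check Eq. (10), take $q=it/2\pi$ with $t>0$. Then $\zeta\equiv e^{i\pi sq}=\lambda^{s/2}$, and the reflection formula for $\Gamma$ gives $\nu[m]B=\zeta\bar B$. The function $e^{2\pi qE}[(\mu_L-E)(E-\mu_R)]^{sq}$ is analytic in the upper half of the $E$ plane and decays as $E\to i\infty$. Integrating it just above the real axis, with both ends of the contour turned upward, gives

$$
\zeta W_-+W_0+\zeta^{-1}W_+=0 .\tag{14}
$$

By Eqs. (11) and (12), the transformed left sides of Eq. (10) for $a=L$ and $a=s$ are this combination times $\zeta\bar B/2\pi$ and $(1+\zeta^2)\bar B/2\pi$. They vanish for $t>0$, and by conjugation for $t<0$. The two sides of Eq. (10) can therefore differ only by a polynomial in $\varepsilon$. As $p\to0$, Eq. (13) gives

$$
\hat\rho_L\to\frac{\nu V}{2\pi},\qquad 2\pi p\,(\hat\rho_s,\hat{\bar\rho}_L,\hat{\bar\rho}_s)\to\Big(\frac\nu{2\pi},\frac1{2\pi},\frac1\pi\Big).
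$$

The mean of $\bar\rho_a$ at $\varepsilon\to+\infty$ is thus $n_a/2\pi$, so the polynomial is zero. The first limit shows that the unpaired electrons carry exactly the Hall current $\nu e^2V/h$.

Is this state the ground state of the reservoirs? For chemical potentials $\mu_L',\mu_R'$, and $\mu_\kappa'=\mu_L'+\mu_R'$, define the dressed energies by

$$
d_a=n_a\varepsilon-\mu_a'-\sum_b\Phi_{ab}*d_b^-,\tag{15}
$$

with $d^+=\max(d,0)$ and $d^-=\min(d,0)$. Since $\Phi_{ab}\simeq n_an_b\,ms/2\pi\varepsilon^2$ at large $|\varepsilon|$, and $d_s\simeq\nu\varepsilon$ deep in the sea, the cutoff adds $n_a(s/\pi)\ln D$ to $d_a$. This only shifts both potentials equally. By Eq. (10), any change of the densities changes the grand potential by $t_0\sum_a\int(d_a^+\delta\rho_a-d_a^-\delta\bar\rho_a)\,d\varepsilon$. A state that fills exactly the levels with $d_a<0$ is therefore a global minimum.

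For $a=L,s$, take $d_a=2\pi\int_{\varepsilon_a}^\varepsilon(\rho_a+\bar\rho_a)$. These functions have the required signs. The derivative of Eq. (15) is Eq. (10), so they satisfy Eq. (15) for suitable $\mu_L',\mu_R'$, provided the other $d_a$ are nonnegative. To check this, eliminate $d_s^-$. Writing $c_n=\cosh(nt/2)$ and denoting kernels by their Fourier transforms, we find

$$
\begin{gathered}
d_L^++\frac{[m]}{1+\lambda^s}*d_L^-=\frac1{2c_s}*d_s^+-\frac{\mu_L'-\mu_R'}2,\\
d_\kappa=\frac{c_\kappa}{c_s}*d_s^+-\frac{\coth(t/2)\sinh[(s-\kappa)t/2]}{c_s}*d_L^-\qquad(\kappa<s).
\end{gathered}\tag{16}
$$

Because $d_L(-\infty)=-\nu V$, the first equation gives $\mu_L'-\mu_R'=V$. Then $d_R=d_L+V>0$. Both kernels in the second equation are positive combinations of ratios $c_j/c_s$ with $0\le j<s$, and each such ratio is the transform of a positive function. Hence $d_\kappa\ge0$, and the state is the ground state.

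It remains to identify $\mu_L'$. At $\varepsilon\to+\infty$ only the deep sea contributes to the convolution in Eq. (15), so $d_L+\mu_L'$ becomes independent of $\mu_L$ and $\mu_R$. The same is true of $d_L+\mu_L$, because Eq. (12) gives $2\pi\hat{\bar\rho}_L=f(q)-\mu_L+o(1)$ as $q\to0^-$, with $f$ independent of both parameters. Thus $\mu'_{L,R}=\mu_{L,R}+U$ with a constant $U$. This is the offset in Eq. (2).

We can now count the charge. We showed that $B(q)=\langle X^q\rangle$ for a bounded positive random variable $X$. Equation (12) then says that the unpaired rapidities are distributed as $e^{2\pi\varepsilon}=w(E)X$, with weight $\nu\,dE/2\pi$ over the bias window. Averaging $1-T$ gives Eq. (3), with

$$
r=\Big\langle\frac1{1+wX}\Big\rangle=\sum_{n\ge0}\binom{mn}{n}(-w)^n
$$

for small $w$. Lagrange inversion sums the series to $r=g/(m-sg)$, where $g=1-wg^m$. Eliminating $g$ gives Eq. (2), which extends to all $w>0$ by analyticity.

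Independent crossings give the cumulant generating function

$$
F(\chi)=\int\rho_L(\varepsilon)\ln\frac{1+e^{2\pi\varepsilon+\chi}}{1+e^{2\pi\varepsilon}}\,d\varepsilon .
$$

Its derivative is the current with $w$ replaced by $we^\chi$, which proves Eq. (5). Finally, Eq. (2) gives $-dr/d\ln w=\nu r(1-r)(1+sr)$. This proves Eq. (4) and the uniqueness of the root.

How are the known results recovered? Setting $m=1$ in Eqs. (2)–(4) gives the free-electron saddle [11] with its partition noise. Near pinch-off $r\to1$, and Eq. (4) gives $S_I=2eI$: whole electrons tunnel. For an open constriction, insert $1-T=-\int dq\,e^{2\pi q\varepsilon}/(2i\sin\pi q)$, taken upward along $\operatorname{Re}q=-\nu/2$, and move the contour to the left. By Eq. (13) the only poles are those of $\Gamma(1+mq)$, at $q=-n\nu$. They give the expansion at large $w(\mu)$,

$$
\begin{gathered}
R=\frac{hI_B}{\nu e^2V}\sim\sum_{n\ge1}a_n\Lambda_n\,w(\mu)^{-n\nu},\qquad a_n=\frac{(-1)^{n+1}\sqrt\pi\,\Gamma(1+n\nu)}{2\,n!\,\Gamma(\frac32-n+n\nu)},\\
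\Lambda_n={}_0F_1\Big(;\tfrac32-n+n\nu;\tfrac14n^2z^2\Big),\qquad z=\frac{\pi e^*V}{\hbar\omega}.
\end{gathered}\tag{17}
$$

For $eV\ll\hbar\omega$ we have $\Lambda_n\to1$, and *the series coincides term by term with the point-impurity solution*, as given in Eqs. (4) and (7) of Ref. [21]. This is an independent check, since no tunneling Hamiltonian or scaling dimension entered the derivation.

What replaces the factor $1-R$? By Eq. (5), the $n$th term of Eq. (17) enters the noise with charge $ne^*$. At $\nu=1/3$ and any fixed bias,

$$
S_I=2\,\frac e3\,I_B\big[1-\gamma R+O(R^2)\big],\qquad
\gamma=\frac{2^{1/3}\,\Gamma(5/3)}{\sqrt\pi\,\Gamma(4/3)^2}\;\frac{\sqrt z\;\mathrm I_{-5/6}(2z)}{\mathrm I_{-1/6}(z)^2}.\tag{18}
$$

The charge $e/3$ thus survives outside the scaling limit, but its first correction depends strongly on the shape of the constriction. The coefficient $\gamma$ is $0.146$ in the point-impurity limit, $0.90$ at $eV=\hbar\omega$, and approaches $1.49\,eV/\hbar\omega$ at large bias.

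The free-fermion factor amounts to $\gamma=1$. It is therefore nearly right for $eV\approx\hbar\omega$, and it overestimates the charge wherever $\gamma<1$. Reference [1] found a slight overestimate, $0.35e$ to $0.38e$. We have not fitted those data, whose resonances show that disorder also mattered.

The solution extends to finite temperature, though we do not have it in closed form. An unpaired level may be empty, hold one electron of either label, or hold both. In the last case it transfers no charge. We weight each configuration by its generating function and maximize the Yang–Yang functional [22] under the constraint (10); compare Ref. [6]. With $\mu'=(\mu_L'+\mu_R')/2$ and $a,b=0,\dots,s$, this gives

$$
\begin{gathered}
Z_0=1+2e^{-d_0/\Theta}\Big[(1-T)\cosh\frac V{2\Theta}+T\cosh\Big(\frac V{2\Theta}+\chi\Big)\Big]+e^{-2d_0/\Theta},\qquad Z_\kappa=1+e^{-d_\kappa/\Theta},\\
d_a=n_a(\varepsilon-\mu')+\Theta\sum_b\Phi_{ab}*\ln Z_b,\qquad F(\chi)=\sum_a\frac{n_a}{2\pi}\int\ln\frac{Z_a(\chi)}{Z_a(0)}\,d\varepsilon .
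\end{gathered}\tag{19}
$$

These are three coupled equations at $\nu=1/3$. At $m=1$ they reduce to the Levitov–Lesovik formula [23]. They are invariant under $\chi\to-\chi-V/\Theta$, so $F(-V/\Theta)=0$. Expanding this identity at small $V$ gives the Johnson–Nyquist value $S_I=4k_B\Theta\,dI/dV$ at zero bias, for every saddle height.

In conclusion, the Calogero model of a Laughlin liquid in a saddle potential has the zero-temperature current and noise (2)–(4) at every reflection and bias. These formulas contain the $e/3$ Schottky law, the crossover to electron tunneling and the point-impurity solution. They also predict how the noise departs from that solution once $eV$ approaches $\hbar\omega$.

---

[1] L. Saminayadar, D. C. Glattli, Y. Jin and B. Etienne, Phys. Rev. Lett. **79**, 2526 (1997).

[2] R. de-Picciotto *et al.*, Nature **389**, 162 (1997).

[3] C. L. Kane and M. P. A. Fisher, Phys. Rev. Lett. **72**, 724 (1994).

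[4] P. Fendley, A. W. W. Ludwig and H. Saleur, Phys. Rev. B **52**, 8934 (1995); Phys. Rev. Lett. **75**, 2196 (1995).

[5] H. Saleur and U. Weiss, Phys. Rev. B **63**, 201302 (2001).

[6] P. Fendley and H. Saleur, Phys. Rev. B **54**, 10845 (1996); A. Komnik and H. Saleur, Phys. Rev. Lett. **96**, 216406 (2006).

[7] E. Boulat, arXiv:1912.03872.

[8] B. Trauzettel, P. Roche, D. C. Glattli and H. Saleur, Phys. Rev. B **70**, 233301 (2004); D. E. Feldman and M. Heiblum, Phys. Rev. B **95**, 115308 (2017).

[9] A. Veillon *et al.*, Nature **632**, 517 (2024); N. Schiller *et al.*, arXiv:2403.17097.

[10] G. Zhang *et al.*, arXiv:2608.30535; J. Park and C. Spånslätt, arXiv:2610.02818.

[11] H. A. Fertig and B. I. Halperin, Phys. Rev. B **36**, 7969 (1987); M. Büttiker, Phys. Rev. B **41**, 7906 (1990).

[12] A. Matthews and N. R. Cooper, arXiv:0906.5537; S. Vishveshwara and N. R. Cooper, arXiv:0908.3945.

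[13] A. P. Polychronakos, JHEP **04** (2001) 011; L. Brink, T. H. Hansson, S. Konstein and M. A. Vasiliev, Nucl. Phys. B **401**, 591 (1993).

[14] Y.-S. Wu, Phys. Rev. Lett. **73**, 922 (1994); S. B. Isakov, T. Martin and S. Ouvry, Phys. Rev. Lett. **83**, 580 (1999).

[15] C. F. Dunkl, Trans. Amer. Math. Soc. **311**, 167 (1989); Contemp. Math. **138**, 123 (1992); M. F. E. de Jeu, Invent. Math. **113**, 147 (1993).

[16] S. Yu. Alexandrov, V. A. Kazakov and I. K. Kostov, Nucl. Phys. B **640**, 119 (2002).

[17] I. Cherednik, Invent. Math. **106**, 411 (1991); G. J. Heckman, Invent. Math. **103**, 341 (1991); E. M. Opdam, Acta Math. **175**, 75 (1995).

[18] O. A. Chalykh and A. P. Veselov, Commun. Math. Phys. **126**, 597 (1990); A. P. Veselov, K. L. Styrkas and O. A. Chalykh, Theor. Math. Phys. **94**, 182 (1993). Property (ii) is the defining condition of their Baker–Akhiezer function $\mathcal G\prod_jx_j^{a_j}$.

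[19] B. Sutherland and R. A. Römer, Phys. Rev. Lett. **71**, 2789 (1993).

[20] E. T. Whittaker and G. N. Watson, *A Course of Modern Analysis*, §12.31; *NIST Digital Library of Mathematical Functions*, §§10.27, 10.32 and 10.41.

[21] P. Fendley and H. Saleur, Phys. Rev. Lett. **81**, 2518 (1998), cond-mat/9804173.

[22] C. N. Yang and C. P. Yang, J. Math. Phys. **10**, 1115 (1969).

[23] L. S. Levitov and G. B. Lesovik, JETP Lett. **58**, 230 (1993).
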